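\documentclass{article}
\usepackage{amsmath,amssymb,latexsym}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{mlemma}[theorem]{Main Lemma}

\newcommand{\bprf}{\noindent{\bf Proof}.\hspace{2mm}}
\newcommand{\eprf}{\hspace*{\fill}$\Box$\medskip}
\newcommand{\MID}{\mathrm{MID}}
\newcommand{\Tr}{T_{0}{\upharpoonright}}
\newcommand{\TM}{T_{0}(\mathrm{M})}
\newcommand{\Sep}{\Pi^{1}_{2}\mbox{-}\mathrm{Sep}+\mathrm{BI}}
\newcommand{\Cl}{\mathit{Cl}}
\newcommand{\Acc}{\mathit{Acc}}
\newcommand{\Full}{\mathit{Full}}
\newcommand{\Sound}{\mathit{Sound}}
\newcommand{\OCon}{1\mbox{-}\mathrm{Con}}
\newcommand{\gn}[1]{\mathsf{#1}}
\newcommand{\cd}[1]{\mathsf{#1}^{*}}
\newcommand{\rl}{\mathrel{\mathbf{r}}}

\title{Monotone inductive definitions in intuitionistic $T_{0}$}
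\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Feferman asked in 1982 whether the principle $\MID$ of monotone inductive definitions increases the strength of his constructive theory $T_{0}$. We show, without classical logic, that it does. Even with restricted inductions, $T_{0}+\MID$ realizes $T_{0}$ with a Mahlo axiom, and proves the cut-elimination theorem for the calculus ${\sf SBL}$ of $\Pi^{1}_{2}$-Separation and Bar Induction. It also proves that maximal distinguished classes are classifications.
\end{abstract}

\section{Introduction}\label{sect:1}

Let $T_{0}$ denote S. Feferman's theory of explicit mathematics \cite{F75,F79}. Its logic is intuitionistic, and we keep this convention unless classical logic is mentioned. Feferman interpreted $T_{0}$ in $\Delta^{1}_{2}\mbox{-CA}+\mbox{BI}$, which is the same theory as $\Sep$ and as $\Sigma^{1}_{2}\mbox{-AC}+\mbox{BI}$. The converse reduction follows from the ordinal analysis of G. J\"ager and W. Pohlers \cite{JP} together with J\"ager's well-ordering proof \cite{J83}, which uses the distinguished sets of W. Buchholz \cite{B75}. T. Arai \cite{SBL} gives a cut-elimination procedure in the style of Gentzen and Takeuti for a calculus ${\sf SBL}$, whose Hauptsatz is equivalent to the 1-consistency of $\Sep$. This Hauptsatz thus lies just beyond the reach of $T_{0}$.

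The inductive definitions of $T_{0}$ are accessibility definitions. How much more of impredicative analysis can be justified constructively if all monotone inductive definitions are admitted? Feferman \cite{F82} introduced the principle $\MID$, which says that every monotone operation on classifications has a least fixed point. He asked for the strength of $T_{0}+\MID$, and in particular whether his interpretation of $T_{0}$ in $\Sigma^{1}_{2}\mbox{-AC}+\mbox{BI}$ extends to $\MID$.

Much is known when classical logic is added. S. Takahashi \cite{Tak} interprets classical $T_{0}+\MID$ in $\Pi^{1}_{2}\mbox{-CA}+\mbox{BI}$. M. Rathjen \cite{R96} shows that it is much stronger than $T_{0}$, by deriving non-monotone inductive definitions from $\MID$. T. Gla\ss, Rathjen and A. Schl\"uter \cite{GRS} characterize its fragments with restricted inductions in terms of a stable ordinal, and Rathjen \cite{R98,R99} analyses a uniform version of $\MID$, in which the least fixed point is given by an operation. These lower bounds depend on the excluded middle. S. Tupailo \cite{Tu04} removes classical logic from the lower bound for the uniform version. His double negation translation nests least fixed points, and this needs the uniformity. For $\MID$ itself over intuitionistic logic it has, to our knowledge, remained open whether any strength is gained, cf.\ the survey \cite{R02}.

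In this paper we settle that question. Let $\Tr$ be $T_{0}$ with its induction schemata restricted to classifications. We show that $\Tr+\MID$ realizes the theory $\TM$, which is $T_{0}$ with full inductions and a Mahlo axiom. The theory $\TM$ is the explicit counterpart of the set theory KPM for recursively Mahlo universes, cf.\,\cite{JS,Tu03}. It follows that $\Tr+\MID$ proves the 1-consistency of $\Sep$ and the Hauptsatz for ${\sf SBL}$. We do not determine the exact strength of $T_{0}+\MID$, and a gap remains between our lower bound and the classical upper bounds.

The obstacle to building a model of $T_{0}$ by a monotone induction is that the members of a classification occur negatively in the clauses which generate new classifications. Classically one generates the complements as well, but intuitionistically a complement does not determine a classification. We instead read all negative occurrences in a parameter. What remains is an accessibility definition, and it depends on the parameter anti-monotonically. Its square is therefore monotone. A fixed point of the square gives two candidates for the membership relation, and we prove that they agree on every name. Squaring an anti-monotone operator is the idea of A. Van Gelder's alternating fixpoint \cite{VG} in logic programming. Our clause for Mahlo universes is modelled on the pre-universes of R. Kahle and A. Setzer \cite{KS}.

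In section \ref{sect:2} we recall the theories and state the main theorem. Section \ref{sect:3} contains a second result, independent of the first: the union of all distinguished classifications is a classification. This is a constructive counterpart of the passage from monotone to non-monotone induction due to L. Harrington and A. Kechris \cite{HK}, on which \cite{R96} is based. In section \ref{sect:4} we define the realizability interpretation and reduce the main theorem to Main Lemma \ref{mlem}, which is proved in section \ref{sect:5}.

\section{The theory $T_{0}+\MID$}\label{sect:2}

The language has a partial application, the relations $\downarrow$, $=$, $N$, $\Cl$ and $\in$, the usual applicative constants, and the \textit{generators} listed below. The logic is the intuitionistic logic of partial terms, so an atomic formula implies that its terms are defined. APP denotes the axioms for a partial combinatory algebra with pairing, natural numbers and definition by numerical cases, cf.\,\cite{Beeson}. It provides $\lambda$-terms, which are always defined, and the recursion theorem. We write $(x,y)$ for pairs, $(x)_{0},(x)_{1}$ for projections, and $(x,y,z)$ for $(x,(y,z))$.

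An object $a$ with $\Cl(a)$ is a \textit{classification}. The letters $H,P,W,X,Y,Z$ range over classifications. $X\subset Y$ denotes inclusion, and $X\doteq Y$ inclusion in both directions.

\begin{definition}\label{df:T0}
{\rm
$T_{0}$ consists of APP and the following axioms, in which $a,b$ are classifications and $f$ is arbitrary.
\begin{description}
\item[(ECA)] The following are classifications, with the members displayed.
\[
\begin{array}{ll}
x\in\gn{nat}\leftrightarrow N(x) & x\in\gn{id}\leftrightarrow\exists y\,(x=(y,y))\\
x\in\gn{inv}(a,f)\leftrightarrow fx\in a & x\in\gn{int}(a,b)\leftrightarrow x\in a\land x\in b\\
x\in\gn{dom}(a)\leftrightarrow\exists y\,((x,y)\in a) & x\in\gn{un}(a,b)\leftrightarrow x\in a\lor x\in b\\
x\in\gn{all}(a)\leftrightarrow\forall y\,((x,y)\in a) & x\in\gn{imp}(a,b)\leftrightarrow(x\in a\to x\in b)
\end{array}
\]
\item[(J)] If $\forall y\in a\,\Cl(fy)$, then $\gn{j}(a,f)$ is a classification, and
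\[
x\in\gn{j}(a,f)\leftrightarrow\exists y,z\,(x=(y,z)\land y\in a\land z\in fy).
\]
\item[(IG)] $\gn{i}(a,b)$ is a classification. Let $\mathit{Prog}(\varphi)$ be the formula
\[
\forall x\,[x\in a\land\forall y\,((y,x)\in b\to\varphi(y))\to\varphi(x)].
\]
Then $\mathit{Prog}(\cdot\in\gn{i}(a,b))$, and $\mathit{Prog}(\varphi)\to\forall x\in\gn{i}(a,b)\,\varphi(x)$ for every formula $\varphi$.
\item[(Ind)] Induction on $N$ for every formula $\varphi$.
\end{description}
In $\Tr$ the formulas $\varphi(x)$ in (IG) and (Ind) are restricted to the form $x\in P$.
}
\end{definition}

A formula is \textit{elementary} in $\vec{Z}$ if $\Cl$ does not occur in it and $\in$ occurs only in the form $t\in Z_{i}$. By induction on an elementary $\varphi$, (ECA) yields a term for $\{x:\varphi\}$, uniformly in the parameters. So (ECA) is the usual elementary comprehension. In particular $\Tr$ has both inductions for elementary formulas, and contains Heyting arithmetic HA.

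\begin{definition}
{\rm
An operation $f$ is \textit{monotone} if $\Cl(fZ)$ for every $Z$, and $Z\subset Z'$ implies $fZ\subset fZ'$. $\MID$ states that for every monotone $f$ there is an $X$ such that $fX\subset X$ and $\forall Z\,(fZ\subset Z\to X\subset Z)$.
}
\end{definition}

For such an $X$ we have $f(fX)\subset fX$, and hence $X\doteq fX$.

\begin{definition}
{\rm
A classification $u$ is a \textit{universe} if
\begin{enumerate}
\item every member of $u$ is a classification, and $\gn{nat},\gn{id}\in u$,
\item if $b,b'\in u$ and $g$ is arbitrary, then $\gn{inv}(b,g)$, $\gn{dom}(b)$, $\gn{all}(b)$, $\gn{int}(b,b')$, $\gn{un}(b,b')$, $\gn{imp}(b,b')$ and $\gn{i}(b,b')$ are in $u$, and
\item if $b\in u$ and $\forall y\in b\,(gy\in u)$, then $\gn{j}(b,g)\in u$.
\end{enumerate}
$\TM$ is $T_{0}$ with a further generator $\gn{m}$ and the following axiom.
\begin{description}
\item[(M)] If $\Cl(a)$ and $\forall x\,(\Cl(x)\to\Cl(fx))$, then $\gn{m}(a,f)$ is a universe which contains $a$ and is closed under $f$.
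\end{description}
}
\end{definition}

$\OCon(T)$ denotes the $\Pi^{0}_{2}$-sentence which says that every $\Sigma^{0}_{1}$-theorem of $T$ is true.

\begin{theorem}\label{th:main}
\begin{enumerate}
\item\label{th:main.1} Every $\Pi^{0}_{2}$-theorem of $\TM$ is provable in $\Tr+\MID$.
\item\label{th:main.2} $T_{0}+\MID$ proves $\OCon(\TM)$.
\item\label{th:main.3} $\Tr+\MID$ proves $\OCon(T_{0})$.
\end{enumerate}
\end{theorem}

\begin{cor}
$\Tr+\MID$ proves $\OCon(\Sep)$ and the Hauptsatz for ${\sf SBL}$. Hence it is not proof-theoretically reducible to $T_{0}$, and it has no interpretation in $\Sigma^{1}_{2}\mbox{-}\mathrm{AC}+\mathrm{BI}$ which preserves arithmetical sentences.
\end{cor}
\bprf
By \cite{JP,J83}, every $\Pi^{0}_{2}$-theorem of $\Sep$ is a theorem of $T_{0}$, provably in primitive recursive arithmetic. So Theorem \ref{th:main}.\ref{th:main.3} yields $\OCon(\Sep)$. Over $I\Sigma_{1}$ this sentence is equivalent to the Hauptsatz for ${\sf SBL}$, cf.\,\cite{SBL}. Both sentences are $\Pi^{0}_{2}$, so by Friedman's translation the Hauptsatz follows from it over HA as well. The last assertion follows from G\"odel's second incompleteness theorem.
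\eprf

\section{Distinguished classifications}\label{sect:3}

In this section we argue in $\Tr+\MID$. Let $<$ be a transitive relation given by a classification of pairs. It need not be linear, decidable or well-founded. Put $Z|x=\{z\in Z:z<x\}$. By (IG) there is, uniformly in $Z$, a least classification $\Acc(Z)$ such that $Z|x\subset\Acc(Z)$ implies $x\in\Acc(Z)$.

Fix an operation $g$ from classifications to classifications such that
\begin{equation}\label{eq:causal}
Z|x\doteq Z'|x\ \to\ (x\in gZ\leftrightarrow x\in gZ').
\end{equation}
No monotonicity of $g$ is assumed.

\begin{definition}
{\rm
Let
\begin{align*}
\Full(Z,x)&:\Leftrightarrow\ \forall z<x\,(z\in gZ\to z\in Z),\\
\Sound(Z,x)&:\Leftrightarrow\ \forall z\in Z|x\,[z\in\Acc(Z)\land(\Full(Z,z)\to z\in gZ)].
\end{align*}
$Z$ is \textit{distinguished} if every $x\in Z$ satisfies $x\in\Acc(Z)$, $\Full(Z,x)$ and $x\in gZ$.
}
\end{definition}

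Thus a distinguished $Z$ is a well-founded initial segment of $gZ$. This abstracts the notion of \cite{B75}. There $<$ is the order of a notation system, and $x\in gZ$ says that $x$ is generated from $Z|x$ by the functions of the system. The union of all distinguished classifications is defined by a quantifier over classifications. In classical well-ordering proofs such as \cite{A23}, unions of this kind are obtained by $\Sigma^{1}_{2}$-comprehension.

\begin{theorem}\label{th:dist}
There is a distinguished classification $W$ which includes every distinguished classification. Moreover $x\in W\leftrightarrow\Full(W,x)\land x\in gW$.
\end{theorem}

By (\ref{eq:causal}) and transitivity, $\Full(Z,x)$ depends only on $Z|x$. If $z<x$, then $\Full(Z,x)$ implies $\Full(Z,z)$, and $\Sound(Z,x)$ implies $\Sound(Z,z)$. A distinguished $Z$ satisfies $\Sound(Z,x)$ for all $x$.

\begin{lemma}\label{lem:comp}
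Assume $Z|x\subset Z'$ and $\Sound(Z',x)$.
\begin{enumerate}
\item\label{lem:comp.1} If $\Full(Z,x)$, then $Z|x\doteq Z'|x$.
\item\label{lem:comp.2} $\Sound(Z,x)$ holds.
\end{enumerate}
\end{lemma}
\bprf
\ref{lem:comp.1}. Since $Z'|x\subset\Acc(Z')$, it suffices to show $w\in Z'|x\to w\in Z$ by induction on $w\in\Acc(Z')$. Let $w\in Z'|x$. The induction hypothesis and transitivity give $Z'|w\subset Z$, so $Z|w\doteq Z'|w$. From $\Full(Z,x)$ we get $\Full(Z,w)$, and hence $\Full(Z',w)$. Now $\Sound(Z',x)$ yields $w\in gZ'$. Therefore $w\in gZ$ by (\ref{eq:causal}), and $w\in Z$ by $\Full(Z,x)$.

\ref{lem:comp.2}. For $z<x$ we have $Z|z\subset Z'|z$. So by induction on $\Acc(Z')$, every $z<x$ in $\Acc(Z')$ is in $\Acc(Z)$. Let $z\in Z|x$. Then $z\in Z'|x$, and thus $z\in\Acc(Z)$. Suppose $\Full(Z,z)$. Part \ref{lem:comp.1} applied to $z$ gives $Z|z\doteq Z'|z$. Hence $\Full(Z',z)$, so $z\in gZ'$, and so $z\in gZ$.
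\eprf

\noindent
{\bf Proof} of Theorem \ref{th:dist}. The formulas $\Full$ and $\Sound$ are elementary in $Z$, $gZ$, $\Acc(Z)$ and $<$. So there is an operation $\Theta$ with
\[
\Theta Z=\{x:\Sound(Z,x)\to\Full(Z,x)\land x\in gZ\}.
\]
It is monotone. Indeed, let $Z\subset Z'$, $x\in\Theta Z$ and $\Sound(Z',x)$. By Lemma \ref{lem:comp}.\ref{lem:comp.2} we have $\Sound(Z,x)$, and hence $\Full(Z,x)$ and $x\in gZ$. Lemma \ref{lem:comp}.\ref{lem:comp.1} gives $Z|x\doteq Z'|x$, so $\Full(Z',x)$ and $x\in gZ'$.

Let $W$ be the least fixed point of $\Theta$. Call $z$ \textit{good} if $z\in\Acc(W)$, $\Full(W,z)$ and $z\in gW$. Let $W_{0}$ consist of the good $x\in W$ for which all members of $W|x$ are good. For $x\in W_{0}$ we have $W_{0}|x\doteq W|x$. Also $\Acc(W)\subset\Acc(W_{0})$, since $W_{0}\subset W$. So $W_{0}$ is distinguished.

We claim $\Theta W_{0}\subset W_{0}$. Let $x\in\Theta W_{0}$. Then $\Full(W_{0},x)$ and $x\in gW_{0}$, and $x\in\Theta W\subset W$ by monotonicity. Put
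\[
P=\{z:z<x\to z\in W_{0}\}.
\]
Suppose $z\in\Theta P$ and $z<x$. Then $P|z\doteq W_{0}|z$, so $\Sound(P,z)$ holds by Lemma \ref{lem:comp}.\ref{lem:comp.2}. Hence $z\in gP$, so $z\in gW_{0}$, and $z\in W_{0}$ by $\Full(W_{0},x)$. This shows $\Theta P\subset P$. Therefore $W\subset P$, which means $W|x\doteq W_{0}|x$. It follows that the members of $W|x$ are good and that $x$ is good. Thus $x\in W_{0}$, and the claim is proved.

By leastness $W\doteq W_{0}$, so $W$ is distinguished. If $\Full(W,x)$ and $x\in gW$, then $x\in\Theta W\subset W$. Finally let $Z$ be distinguished. We show $x\in Z\to x\in W$ by induction on $x\in\Acc(Z)$. For $x\in Z$ the induction hypothesis gives $Z|x\subset W$. Hence $Z|x\doteq W|x$ by Lemma \ref{lem:comp}.\ref{lem:comp.1}. So $\Full(W,x)$ and $x\in gW$, and $x\in W$.
\eprf

\section{A realizability interpretation of $\TM$}\label{sect:4}

In this section and the next we argue in $\Tr+\MID$, unless stated otherwise.

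Assign distinct numerals $k$ to the eleven generators. For a generator $\gn{g}$ with numeral $k$, let $\cd{g}$ be a closed applicative term which forms tagged tuples. Thus $\cd{g}=(k,0)$, $\cd{g}(a)=(k,a)$ or $\cd{g}(a,b)=(k,a,b)$, according to the arity. These tuples are called \textit{codes}. A code determines its generator and its arguments. For a term $t$, let $t^{*}$ be the result of replacing each generator $\gn{g}$ by $\cd{g}$.

We write $Z[c]$ for $(0,c)\in Z$, and $Z[r,x,c]$ for $(1,r,x,c)\in Z$. The intended readings are `$c$ is a name' and `$r$ realizes $x\in c$'.

\begin{definition}\label{df:C}
{\rm
The formula $C(q,Z,H)$ says that $q$ is $(0,c)$ or $(1,r,x,c)$ for a code $c$, and that the corresponding condition below holds.

\medskip\noindent
Conditions for $q=(0,c)$:
\[
\begin{array}{ll}
c=\cd{nat},\ \cd{id} & \mbox{no condition}\\
c=\cd{inv}(a,f),\ \cd{dom}(a),\ \cd{all}(a) & Z[a]\\
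c=\cd{int}(a,b),\ \cd{un}(a,b),\ \cd{imp}(a,b),\ \cd{i}(a,b) & Z[a]\land Z[b]\\
c=\cd{j}(a,f) & Z[a]\land\forall y,s\,(H[s,y,a]\to Z[fy])\\
c=\cd{m}(a,f) & \forall y,s\,(H[s,y,c]\to Z[y])
\end{array}
\]
Conditions for $q=(1,r,x,c)$:
\[
\begin{array}{ll}
c=\cd{nat} & N(x)\\
c=\cd{id} & \exists y\,(x=(y,y))\\
c=\cd{inv}(a,f) & Z[r,fx,a]\\
c=\cd{dom}(a) & Z[(r)_{1},(x,(r)_{0}),a]\\
c=\cd{all}(a) & \forall y\,Z[ry,(x,y),a]\\
c=\cd{int}(a,b) & Z[(r)_{0},x,a]\land Z[(r)_{1},x,b]\\
c=\cd{un}(a,b) & ((r)_{0}=0\land Z[(r)_{1},x,a])\lor((r)_{0}=1\land Z[(r)_{1},x,b])\\
c=\cd{imp}(a,b) & \forall s\,(H[s,x,a]\to Z[rs,x,b])\\
c=\cd{j}(a,f) & \exists y,z\,(x=(y,z)\land Z[(r)_{0},y,a]\land Z[(r)_{1},z,fy])\\
c=\cd{i}(a,b) & Z[(r)_{0},x,a]\land\forall y,s\,(H[s,(y,x),b]\to Z[(r)_{1}ys,y,c])
\end{array}
\]
For $c=\cd{m}(a,f)$ the condition is that one of the following holds, for some values of the new variables.
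\begin{description}
\item[(m1)] $r=(1,0)$ and $x=a$.
\item[(m2)] $r=(2,w,s)$, $x=fw$ and $Z[s,w,c]$.
\item[(m3)] $r=(3,0)$, and $x$ is $\cd{nat}$ or $\cd{id}$.
\item[(m4)] $r=(4,s)$, $x$ is $\cd{inv}(b,g)$, $\cd{dom}(b)$ or $\cd{all}(b)$, and $Z[s,b,c]$.
\item[(m5)] $r=(5,s,s')$, $x$ is $\cd{int}(b,b')$, $\cd{un}(b,b')$, $\cd{imp}(b,b')$ or $\cd{i}(b,b')$, and $Z[s,b,c]\land Z[s',b',c]$.
\item[(m6)] $r=(6,s,t)$, $x=\cd{j}(b,g)$, $Z[s,b,c]$, and
\[
\forall y,s'\,(H[s',y,b]\to Z[tys',gy,c]).
\]
\end{description}
}
\end{definition}

The formula $C$ is elementary in $Z$ and $H$. The classification $Z$ occurs only strictly positively, and $H$ occurs only as the hypothesis of an implication. So $C$ is monotone in $Z$ and anti-monotone in $H$.

\begin{proposition}\label{prp:A}
There is an operation $A$ such that, for every $H$, $AH$ is a classification and the following hold.
\begin{enumerate}
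\item\label{prp:A.1} $q\in AH\leftrightarrow C(q,AH,H)$.
\item\label{prp:A.2} If $\forall q\,(C(q,P\cap AH,H)\to q\in P)$, then $AH\subset P$.
\item\label{prp:A.3} If $H\subset H'$, then $AH'\subset AH$.
\end{enumerate}
\end{proposition}
\bprf
In Definition \ref{df:C}, the tuple $q$ determines which alternative of a disjunction can apply, and it determines every existential witness that enters a tuple looked up in $Z$. Let $L(q,H)$ be $C(q,V,H)$, where $V=\{x:x=x\}$. It states the conditions which do not involve $Z$, together with the definedness of the tuples looked up in $Z$. Let $R(p,q,H)$ say that $p$ is one of the tuples looked up in $Z$ for $q$. For example, for $q=(1,r,x,\cd{imp}(a,b))$ it says $\exists s\,(H[s,x,a]\land p=(1,rs,x,b))$. Both formulas are elementary in $H$, and
\[
C(q,Z,H)\leftrightarrow L(q,H)\land\forall p\,(R(p,q,H)\to p\in Z).
\]
Put $AH=\gn{i}(\{q:L(q,H)\},\{(p,q):R(p,q,H)\})$. By (IG), $AH$ is the least classification $Z$ with $\forall q\,(C(q,Z,H)\to q\in Z)$.

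Applying leastness to $P\cap AH$ gives \ref{prp:A.2}. The direction $\to$ of \ref{prp:A.1} follows by taking $P=\{q:C(q,AH,H)\}$. If $H\subset H'$, then $C(q,AH,H')$ implies $C(q,AH,H)$, and hence $q\in AH$. Leastness of $AH'$ now gives \ref{prp:A.3}.
\eprf

By Proposition \ref{prp:A}.\ref{prp:A.3} the operation $\lambda Z.A(AZ)$ is monotone. Using $\MID$, fix a classification $X$ with $X\doteq A(AX)$, and put $Y=AX$. Then
\begin{equation}\label{eq:alt}
X\doteq AY\quad\mbox{and}\quad Y\doteq AX.
\end{equation}
So each of $X$ and $Y$ is inductively generated by Definition \ref{df:C}, with hypotheses read in the other. \textit{Induction on $X$} and \textit{induction on $Y$} refer to Proposition \ref{prp:A}.\ref{prp:A.2}.

\begin{definition}
{\rm
Let $U=\{c:X[c]\}$. An object $c$ is \textit{settled} if
\[
\forall r,x\,(X[r,x,c]\leftrightarrow Y[r,x,c]).
\]
}
\end{definition}

\begin{mlemma}\label{mlem}
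\begin{enumerate}
\item\label{mlem.1} Every $c\in U$ is settled.
\item\label{mlem.2} If $a\in U$ and $\forall w\in U\,(fw\in U)$, then $\cd{m}(a,f)\in U$.
\end{enumerate}
\end{mlemma}

We postpone the proof to section \ref{sect:5}, and derive Theorem \ref{th:main} from it.

\begin{definition}
{\rm
For formulas $\varphi$ of $\TM$, the formula $e\rl\varphi$ is defined as follows. If $\varphi$ is $\bot$, $t{\downarrow}$, $t=t'$ or $N(t)$, then $e\rl\varphi$ is $\varphi$ with its terms starred. Moreover
\[
\begin{array}{lcl}
e\rl\Cl(t) & :\Leftrightarrow & t^{*}\in U\\
e\rl t\in u & :\Leftrightarrow & u^{*}\in U\land X[e,t^{*},u^{*}]\\
e\rl\varphi\land\psi & :\Leftrightarrow & (e)_{0}\rl\varphi\ \land\ (e)_{1}\rl\psi\\
e\rl\varphi\lor\psi & :\Leftrightarrow & ((e)_{0}=0\land(e)_{1}\rl\varphi)\lor((e)_{0}=1\land(e)_{1}\rl\psi)\\
e\rl\varphi\to\psi & :\Leftrightarrow & \forall d\,(d\rl\varphi\to ed\rl\psi)\\
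e\rl\forall x\,\varphi(x) & :\Leftrightarrow & \forall x\,(ex\rl\varphi(x))\\
e\rl\exists x\,\varphi(x) & :\Leftrightarrow & (e)_{1}\rl\varphi((e)_{0})
\end{array}
\]
Here $t\rl\varphi$ includes $t{\downarrow}$, and the last clause includes $(e)_{0}{\downarrow}$.
}
\end{definition}

Note that $e\rl\varphi$ is elementary in $X$ for \textit{every} formula $\varphi$.

\begin{proposition}\label{prp:real}
For each sentence $\varphi$ provable in $\TM$ there is a closed term $t$ such that $\Tr+\MID$ proves $t\rl\varphi$.
\end{proposition}
\bprf
The logic and APP are realized by the standard terms, cf.\,\cite{F79,Beeson}. That verification does not depend on the clauses for $\Cl$ and $\in$, provided they respect equality and imply definedness, as ours do. (Ind) is realized by the recursor, and the induction needed to verify this is on an elementary formula.

By (\ref{eq:alt}) and Proposition \ref{prp:A}.\ref{prp:A.1} we have $q\in X\leftrightarrow C(q,X,Y)$. By Main Lemma \ref{mlem}.\ref{mlem.1}, a hypothesis $Y[s,y,a]$ with $a\in U$ is equivalent to $X[s,y,a]$, that is, to $s\rl y\in a$. We use these two facts freely.

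(ECA). $U$ contains $\cd{nat}$ and $\cd{id}$, and is closed under the other six operations. For $a,b\in U$ and $c$ any one of the eight codes, the condition for $X[r,x,c]$ says that $r$ realizes the right-hand side of the axiom. The only deviation is for $\cd{id}$, where the witness $y$ is recovered as $(x)_{0}$.

(J). Suppose $a\in U$ and that $\forall y\in a\,\Cl(fy)$ is realized. Then $Y[s,y,a]$ implies $fy\in U$, so $\cd{j}(a,f)\in U$. The equivalence is realized by inserting or deleting the witnesses $y=(x)_{0}$, $z=(x)_{1}$ and a trivial realizer of $x=(y,z)$.

(IG). Let $a,b\in U$. Then $c=\cd{i}(a,b)\in U$. A realizer $r$ of $x\in a\land\forall y\,((y,x)\in b\to y\in c)$ satisfies the condition for $X[r,x,c]$. This realizes the closure axiom. For the induction schema, suppose $h\rl\mathit{Prog}(\varphi)$. By the recursion theorem choose $\rho$, uniformly in $h$, such that
\[
\rho xr\simeq hx\bigl((r)_{0},\ \lambda y\lambda s.\,\rho y((r)_{1}ys)\bigr).
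\]
We show $X[r,x,c]\to\rho xr\rl\varphi(x)$ by induction on $X$. This is permitted because the formula is elementary. In the induction step we have $(r)_{0}\rl x\in a$. By the induction hypothesis, $\rho y((r)_{1}ys)\rl\varphi(y)$ whenever $s\rl(y,x)\in b$. So the displayed pair realizes the premise of $\mathit{Prog}(\varphi)$ at $x$, and therefore $\rho xr\rl\varphi(x)$.

(M). If the premise is realized, then $a\in U$ and $f$ maps $U$ into $U$. By Main Lemma \ref{mlem}.\ref{mlem.2}, $c=\cd{m}(a,f)\in U$. Hence $c$ is settled, and the condition for $X[c]$ shows that $X[s,b,c]$ implies $b\in U$. This realizes the statement that the members of $c$ are classifications. It also shows that $fb$ is defined and $b$ is settled for such $b$. So the hypothesis in (m6) can be read as $s'\rl y\in b$. The remaining assertions of (M) are now realized by forming the tuples $r$ in (m1)--(m6) from the given realizers.
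\eprf

\noindent
{\bf Proof} of Theorem \ref{th:main}.
\ref{th:main.1}. A $\Pi^{0}_{2}$-sentence has the form
\[
\forall x\,(N(x)\to\exists y\,(N(y)\land txy=0))
\]
with an applicative term $t$ for a primitive recursive function. If such a sentence is realized, it is true. Now apply Proposition \ref{prp:real}.

\ref{th:main.2}. Argue in $T_{0}+\MID$. By the recursion theorem and (ECA) there is an operation which sends the number of a formula $\varphi$ to a name $R_{\varphi}$ for the class of pairs $(e,v)$ such that $e\rl\varphi$ under the assignment $v$. The unrestricted (Ind) shows $\Cl(R_{\varphi})$ for all $\varphi$. By (J), the $R_{\varphi}$ form a single classification. The proof of Proposition \ref{prp:real} is uniform in the derivation. Using this classification, it becomes an induction on derivations inside the theory. Hence every theorem of $\TM$ is realized, and every $\Sigma^{0}_{1}$-theorem is true.

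\ref{th:main.3}. By part \ref{th:main.1} it suffices to prove $\OCon(T_{0})$ in $\TM$. Let $u=\gn{m}(\gn{nat},\lambda x.x)$ and $E=\gn{j}(u,\lambda x.x)$. Interpret $\Cl(a)$ by $a\in u$, and $x\in a$ by $(a,x)\in E$. Since $u$ is a universe, all axioms of $T_{0}$ become true. Every formula becomes elementary in $u$ and $E$, so satisfaction is a classification by the argument of part \ref{th:main.2}. Induction on derivations yields $\OCon(T_{0})$.
\eprf

\section{Proof of Main Lemma \ref{mlem}}\label{sect:5}

In this section $Z$ denotes either one of $X$ and $Y$, and $\overline{Z}$ denotes the other. By (\ref{eq:alt}) and Proposition \ref{prp:A}.\ref{prp:A.1},
\begin{equation}\label{eq:unfold}
q\in Z\leftrightarrow C(q,Z,\overline{Z}).
\end{equation}
Being settled is elementary in $X$ and $Y$, so all the inductions below are available in $\Tr$.

We prove Main Lemma \ref{mlem}.\ref{mlem.1} by induction on $X$, for the property that $c$ is settled if $q=(0,c)$. Thus we may assume the condition for $(0,c)$ in Definition \ref{df:C}, with $H=Y$, and with each $Z[d]$ there read as `$d$ is settled'. In each case we have to show
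\begin{equation}\label{eq:goal}
Z[r,x,c]\to\overline{Z}[r,x,c]
\end{equation}
for both choices of $Z$.

\medskip\noindent
{\bf Case 1}. $c$ is $\cd{nat}$ or $\cd{id}$:
The condition for $(1,r,x,c)$ mentions neither $Z$ nor $\overline{Z}$. So (\ref{eq:goal}) follows from (\ref{eq:unfold}).

\medskip\noindent
{\bf Case 2}. $c$ is $\cd{inv}(a,f)$, $\cd{dom}(a)$, $\cd{all}(a)$, $\cd{int}(a,b)$, $\cd{un}(a,b)$ or $\cd{imp}(a,b)$:
The condition for $(1,r,x,c)$ consults $Z$ and $\overline{Z}$ only at tuples with last entry $a$ or $b$. These objects are settled, so the condition is invariant under exchanging $Z$ and $\overline{Z}$. Again (\ref{eq:goal}) follows from (\ref{eq:unfold}).

\medskip\noindent
{\bf Case 3}. $c=\cd{j}(a,f)$:
Here $a$ is settled, and $fy$ is settled whenever $Y[s,y,a]$. Suppose $Z[r,x,c]$. Then $x=(y,z)$ with $Z[(r)_{0},y,a]$ and $Z[(r)_{1},z,fy]$. Since $a$ is settled, both $X[(r)_{0},y,a]$ and $Y[(r)_{0},y,a]$ hold. So $fy$ is settled, and $\overline{Z}[(r)_{1},z,fy]$ holds. By (\ref{eq:unfold}) we get $\overline{Z}[r,x,c]$.

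\medskip\noindent
{\bf Case 4}. $c=\cd{i}(a,b)$:
Here $a$ and $b$ are settled. We show (\ref{eq:goal}) for all $r,x$ by a subsidiary induction on $Z$. In the induction step we have $Z[(r)_{0},x,a]$, and the subsidiary hypothesis gives
\[
\forall y,s\,(\overline{Z}[s,(y,x),b]\to\overline{Z}[(r)_{1}ys,y,c]).
\]
Since $a$ is settled, $\overline{Z}[(r)_{0},x,a]$ holds. Since $b$ is settled, the hypothesis $\overline{Z}[s,(y,x),b]$ may be replaced by $Z[s,(y,x),b]$. This yields $C((1,r,x,c),\overline{Z},Z)$, and hence $\overline{Z}[r,x,c]$.

\medskip\noindent
{\bf Case 5}. $c=\cd{m}(a,f)$:
Here we know that
\begin{equation}\label{eq:m}
Y[s,b,c]\to b\mbox{ is settled}.
\end{equation}
We show (\ref{eq:goal}) for all $r,x$ by a subsidiary induction on $Z$. The clauses (m1)--(m5) have no hypotheses in $\overline{Z}$, and their premises pass from $Z$ to $\overline{Z}$ by the subsidiary hypothesis.

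Consider (m6), where $r=(6,s,t)$ and $x=\cd{j}(b,g)$. We have $Z[s,b,c]$. The subsidiary hypothesis gives $\overline{Z}[s,b,c]$ and
\[
\forall y,s'\,(\overline{Z}[s',y,b]\to\overline{Z}[tys',gy,c]).
\]
One of $Z$ and $\overline{Z}$ is $Y$. So $Y[s,b,c]$ holds, and $b$ is settled by (\ref{eq:m}). Therefore the hypothesis $\overline{Z}[s',y,b]$ may be replaced by $Z[s',y,b]$. This is (m6) for $\overline{Z}$, and we obtain $\overline{Z}[r,x,c]$.

\medskip
This proves Main Lemma \ref{mlem}.\ref{mlem.1}.

For Main Lemma \ref{mlem}.\ref{mlem.2}, let $a\in U$, let $f$ map $U$ into $U$, and put $c=\cd{m}(a,f)$. By (\ref{eq:unfold}), $c\in U$ follows from
\[
\forall r,x\,(Y[r,x,c]\to x\in U).
\]
We prove this by induction on $Y$. In (m1) we have $x=a\in U$. In (m2) we have $w\in U$ by the induction hypothesis, so $x=fw\in U$. In (m3)--(m5) the arguments $b,b'$, where present, are in $U$ by the induction hypothesis, and $x\in U$ by (\ref{eq:unfold}).

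In (m6) we have $x=\cd{j}(b,g)$. The hypotheses of $Y$ are read in $X$, so the induction hypothesis gives $b\in U$ and
\[
\forall y,s'\,(X[s',y,b]\to gy\in U).
\]
By part \ref{mlem.1}, $b$ is settled. Hence $Y[s',y,b]$ implies $gy\in U$ as well. This is the condition $C((0,x),X,Y)$, so $x\in U$. The Main Lemma is proved.
\eprf

\noindent
{\bf Remark}.
Theorem \ref{th:main}.\ref{th:main.1} uses a single instance of $\MID$, without parameters. It uses neither the leastness of the fixed point nor the axiom (J). Theorem \ref{th:dist}, on the other hand, uses leastness and applies to arbitrary operations $g$ with (\ref{eq:causal}). It supplies constructively the kind of comprehension on which the well-ordering proof for a stable ordinal in \cite{A23} rests. This suggests that $\Tr+\MID$ is as strong as its classical version. We have not proved this.

\end{document}
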